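\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\def\R{\mathbb R}
\def\e{\varepsilon}
\def\inte{\operatorname{int}}
\def\dist{\operatorname{dist}}
\def\vol{\operatorname{vol}}

\title{Isometries between unbounded convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the onto isometries between boundaries of convex bodies,
bounded or not, in finite-dimensional normed spaces. Such an isometry extends to
an affine bijection unless the boundaries are themselves isometric to a normed
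space. This exception occurs exactly for half-spaces and for bodies all of whose
chords are Birkhoff orthogonal to one nonzero vector.

If the body contains no open cone, the extension always exists and is an isometry.
No other body is rigid for every norm. We also characterise the norms for which
half-spaces are the only exception. No smoothness or strict convexity is assumed,
either of the norms or of the bodies.
\end{abstract}

\noindent{\em Keywords: Tingley's Problem; Mankiewicz's Theorem; recession cone;
Birkhoff orthogonality.}

\noindent{\em 2020 Mathematics Subject Classification: 46B04, 52A20, 52A21.}

\section{Introduction}

How much of a normed space is needed to recover its affine structure from its
metric? The whole space suffices, by the Mazur--Ulam Theorem \cite{MazurUlam}.
So does any closed convex set with nonempty interior, bounded or not, by a theorem
of Mankiewicz \cite{Mankiewicz}. In 1987, Tingley \cite{Tingley} asked whether the
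unit sphere suffices. Cabello S\'anchez \cite{Cabello} pointed out the natural goal
of this line of work, which is a version of Mankiewicz's Theorem for boundaries:

{\em Must an onto isometry between the boundaries of two convex bodies be affine?}

He proved that this is so for piecewise $C^1$ convex Jordan curves in strictly
convex planes whose spheres have finitely many corners, and at least four. Soon
afterwards, Banakh \cite{Banakh} solved Tingley's Problem in dimension two. Two much
more general results appeared in 2026. The first one is the solution of Tingley's
Problem in \cite{OpenAI}:

{\em Every onto isometry between the unit spheres of two real Banach spaces extends
to a linear isometry.}

The second one is due to Nakamura and Tanaka \cite{NT}:

{\em Every onto isometry between the boundaries of two compact convex bodies in
finite-dimensional normed spaces extends to an affine isometry.}

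These results leave out cones, cylinders, paraboloids and graphs of convex
functions, and for such sets the answer can be negative. In $\ell_\infty^2$, the
graph of every convex $1$-Lipschitz function on $\R$ is isometric to a straight
line. In this paper we answer the question for all convex bodies in finite
dimensions, and we show that examples of this kind are the only ones.

By a {\em convex body} we mean a closed convex set with nonempty interior, other
than the whole space. It need not be bounded, and its boundary carries the distance
given by the norm. A map between subsets of $X$ and $Y$ is called {\em affine} if
it is the restriction of an affine bijection $X\to Y$. We write $v\perp_B z$ for
Birkhoff orthogonality, that is, for $\|v\|=\dist(v,\R z)$.

\begin{theorem}\label{Tmain}
Let $C$ be a convex body in a normed space $X$ with $2\le\dim X<\infty$. The
following conditions are equivalent:
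\begin{enumerate}
\item For every convex body $D$ in any finite-dimensional normed space $Y$, every
onto isometry $\tau:\partial C\to\partial D$ is affine.
\item $\partial C$ is not isometric to a normed space.
\item $C$ is not a half-space, and there is no $z\neq0$ such that $x-y\perp_B z$ for
all $x,y\in\partial C$.
\end{enumerate}
\end{theorem}

When these conditions fail, the isometries are described by the Mazur--Ulam Theorem,
see Remark~\ref{Rrest}. When they hold, the affine extension need not be an isometry
of the spaces. The next result shows that both phenomena require an open cone.

\begin{theorem}\label{Tthin}
Let $C\subset X$ and $D\subset Y$ be convex bodies in finite-dimensional normed
spaces. If $C$ contains no translate of a nonempty open cone, then every onto
isometry $\tau:\partial C\to\partial D$ extends to an affine isometry from $X$ onto
$Y$.

If $C$ contains such a cone and $\dim X\ge2$, then there is a norm on $X$ for which
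the conditions of Theorem~\ref{Tmain} fail.
\end{theorem}

We can also fix the norm and let the body vary.

\begin{corollary}\label{Cnorms}
Let $2\le\dim X<\infty$. Every convex body in $X$ other than a half-space fulfils
the conditions of Theorem~\ref{Tmain} if and only if there are no $z\ne0$ and
distinct hyperplanes $H_1,H_2$ through the origin with $H_1\perp_B z$ and
$H_2\perp_B z$.

In particular, if $X$ and $Y$ are finite-dimensional and strictly convex, then every
onto isometry between boundaries of convex bodies of $X$ and $Y$ is affine.
\end{corollary}

The idea is to extract, from the distances to very remote points, linear functionals
that $\tau$ preserves. For isometries defined on a whole space this goes back to
Figiel \cite{Figiel}; see also the proof of the Mazur--Ulam Theorem by horofunctions
in \cite{Walsh}. There one may go to infinity in a direction where the norm is
differentiable. Here the hypersurface dictates the directions, and the norm may be
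non-differentiable in all of them.

If $C$ contains an open cone, we avoid the singularities of the norm by averaging.
If it does not, we use them. It was observed in \cite{Cabello} that a corner of the
norm can be detected by measuring distances far away from it. In the same spirit, we
show that $\tau$ preserves the one-sided derivative of the norm at any recession
direction, and this yields an isometry in lower dimension. Once enough functionals
are preserved, $\tau$ matches two families of parallel compact sections, and it
remains to glue these together.

The two theorems are finite-dimensional. In infinite dimensions we only obtain the
partial result in Remark~\ref{Rinf}.

\subsection{Notations and background}

All spaces are real and, except in Remark~\ref{Rinf} and the final question,
finite-dimensional. A functional $\xi$ {\em norms} $u\neq0$ if $\|\xi\|=1$ and
$\xi(u)=\|u\|$. We write
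$$
\rho_X(u;v)=\lim_{t\to0^+}\frac{\|u+tv\|-\|u\|}{t}
=\max\{\xi(v):\xi\text{ norms }u\}.
$$
This is a sublinear function of $v$. A {\em chord} of $C$ is a vector $x-y$ with
$x,y\in\partial C$.

\begin{definition}
The recession cone of a convex body $C$ is the closed convex cone
$K_C=\{v:C+v\subset C\}$. We say that $C$ is {\em thin} if $\inte K_C=\emptyset$,
and that it is {\em wide} otherwise.
\end{definition}

So, $C$ is wide if and only if it contains a translate of a nonempty open cone.
If $C$ is thin, then $\partial K_C=K_C$.

\begin{remark}\label{Rbasic}
We will use the following standard facts freely, see \cite[Sections 6 and 8]{Rock}.
A vector $v$ belongs to $K_C$ as soon as $C$ contains one ray with direction $v$,
and a closed convex set is compact if and only if it contains no ray. Thus, every
$v\notin K_C\cup-K_C$ is a positive multiple of a chord. Both $\inte C+K_C$ and
$C+\inte K_C$ are contained in $\inte C$, so no chord lies in $\pm\inte K_C$.

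Suppose that $z\in\inte K_C$. Then each line parallel to $z$ meets $\partial C$
exactly once. As chords avoid $\pm\inte K_C$, the quotient map $\partial C\to X/\R z$
is a bi-Lipschitz bijection.

Finally, $\partial C$ is a topological manifold of dimension $\dim X-1$, without
boundary, and it lies in an affine hyperplane only if $C$ is a half-space.
\end{remark}

\begin{proposition}[Mankiewicz, \cite{Mankiewicz}]\label{PMan}
Every onto isometry between closed convex sets with nonempty interior in two normed
spaces extends to an affine isometry between the spaces.
\end{proposition}

\begin{proposition}[Nakamura--Tanaka, \cite{NT}]\label{PNT}
If $C\subset X$ and $D\subset Y$ are compact convex bodies, then every onto isometry
$\tau:\partial C\to\partial D$ extends to an affine isometry from $X$ onto $Y$.
\end{proposition}

We include a short proof for completeness, with no claim of novelty. The Jacobian
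estimate is the usual one for the inscribed Riemannian volume, see \cite{Ivanov}.

\begin{proof}
The dimensions agree, as the boundaries are homeomorphic. Identify both spaces with
$\R^n$ so that the Euclidean ball is the ellipsoid of maximal volume in $B_X$ and in
$B_Y$. John's Theorem \cite{Ball} gives Euclidean unit vectors $u_i$, of norm one as
functionals on $Y$, and $c_i>0$ such that $\sum c_i\,u_i\otimes u_i=\mathrm{Id}$ and
$\sum c_i=n$. Extend each $\langle u_i,\tau(\cdot)\rangle$ to a $1$-Lipschitz
function $\varphi_i$ on $X$. It is also $1$-Lipschitz for the Euclidean norm.

The map $F=\sum c_i\varphi_iu_i$ extends $\tau$, and
$DF=\sum c_i\,u_i\otimes\nabla\varphi_i$ has trace norm at most $n$. So,
$|\det DF|\le1$, with equality only if $DF$ is orthogonal. As $\tau$ is a
homeomorphism, the degree formula gives $\int_C\det DF=\pm\vol D$. Hence
$\vol D\le\vol C$, and equality holds by symmetry. It follows that $DF$ is
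orthogonal, with constant determinant, almost everywhere in $C$. By the
Liouville--Reshetnyak Theorem \cite{Resh}, $F$ is affine on $C$. Its linear part
preserves the norm of every chord, so it is an isometry.
\end{proof}

\section{Main results}

From now on, $\tau:\partial C\to\partial D$ is an onto isometry between boundaries of
convex bodies $C\subset X$ and $D\subset Y$. After two translations, we assume that
$0\in\partial C$ and $\tau(0)=0$. The spaces have the same dimension $n$, because
$\partial C$ and $\partial D$ are homeomorphic.

\begin{definition}
We say that $\xi\in X^*$ is {\em preserved} if there is $\eta\in Y^*$ such that
$\eta(\tau(x))=\xi(x)$ for every $x\in\partial C$. We denote by $W\subset X$ the
intersection of the kernels of all the preserved functionals.
\end{definition}

We begin with three lemmas on the behaviour of $\partial C$ at infinity. Then we
study what $\tau$ preserves, first for wide bodies and later for thin ones. The last
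ingredient is that $\tau$ is affine whenever $W\cap K_C=\{0\}$ and $C$ is not a
half-space.

\begin{lemma}\label{Lasym}
For every $e\in\partial K_C$ there are $w_t\in\partial C$ such that $w_t/t\to e$ as
$t\to\infty$. Conversely, if $w_j\in\partial C$, $t_j\to\infty$ and $w_j/t_j\to e$,
then $e\in\partial K_C$.
\end{lemma}

\begin{proof}
Given $e\in\partial K_C$ and $\e>0$, take $v\notin K_C$ with $\|v-e\|<\e$. For large
$t$ we have $te\in C$ and $tv\notin C$, so $\dist(te,\partial C)\le\e t$.

For the converse, $\lambda w_j/t_j\in C$ whenever $0\le\lambda\le t_j$, so
$e\in K_C$. If $e$ were interior to $K_C$, then we would have
$w_j\in\inte K_C\subset\inte C$ for large $j$.
\end{proof}

\begin{lemma}\label{Lthin}
$C$ is thin if and only if $D$ is thin.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $e\in\partial K_C$, take
$w_j\in\partial C$ with $w_j/j\to e$ and send $e$ to $\lim_{\mathcal U}\tau(w_j)/j$.
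By Lemma~\ref{Lasym}, this is a well-defined isometry $\partial K_C\to\partial K_D$.
The same construction for $\tau^{-1}$ gives its inverse.

Suppose that $C$ is thin and $D$ is wide. By Remark~\ref{Rbasic}, $\partial D$ and
$\partial K_D$ are homeomorphic to $\R^{n-1}$. Then so is $K_C=\partial K_C$. A closed
convex set that is a manifold without boundary is an affine subspace, so $K_C$ is a
hyperplane. This means that $C$ is the region between two parallel hyperplanes. Thus
$\partial C$ is disconnected, whereas $\partial D$ is connected.
\end{proof}

\begin{lemma}\label{LBir}
For $z\ne0$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $v\perp_B z$ for every chord $v$ of $C$.
\item[(b)] $z$ or $-z$ belongs to $\inte K_C$, and $e\perp_Bz$ for every
$e\in\partial K_C$.
\end{itemize}
If they hold, then $v\perp_Bz$ for every $v\notin\pm\inte K_C$, and the quotient map
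is an isometry from $\partial C$ onto $X/\R z$.
\end{lemma}

\begin{proof}
The set $\{v:v\perp_Bz\}$ is closed and stable under multiplication by scalars, and
it does not contain $z$. If (a) holds, then this set contains $\partial K_C$ by
Lemma~\ref{Lasym}. Moreover, $z$ is not a multiple of a chord, so
$z\in K_C\cup-K_C$. As $\pm z\notin\partial K_C$, we get (b).

Assume (b), say with $z\in\inte K_C$, and let $v\notin\pm\inte K_C$. There are
$\alpha,\beta\ge0$ with $v+\alpha z\in\partial K_C$ and $v-\beta z\in-\partial K_C$.
Both vectors have norm $\dist(v,\R z)$ and $v$ lies between them, so $v\perp_Bz$.
Now (a) and the last assertion follow from Remark~\ref{Rbasic}.
\end{proof}

\begin{proposition}\label{Pwide}
If $C$ is wide, then every nonzero $e\in\partial K_C$ is normed by a preserved
functional.
\end{proposition}

\begin{proof}
We may suppose that $\|e\|=1$. By Lemma~\ref{Lthin}, $D$ is wide too. Let $\sigma$
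denote the $(n-1)$-dimensional Hausdorff measure on the metric spaces $\partial C$
and $\partial D$, so that $\tau$ preserves $\sigma$. Both spaces are bi-Lipschitz
equivalent to $\R^{n-1}$. Hence their balls of radius $r$ have measure comparable to
$r^{n-1}$, uniformly in the centre and in $r$.

Fix linear coordinates in $X$ and $Y$, and let $\mu_X,\mu_Y$ be the distributional
Laplacians of the two norms. By convexity they are positive Radon measures. By
homogeneity, $\mu_X(tA)=t^{n-1}\mu_X(A)$ for every Borel set $A$ and every $t>0$, and
likewise for $\mu_Y$.

\begin{claim}\label{Cmass}
For every compact $E\subset\inte C$, as $t\to\infty$,
$$\int_{\partial C\cap2tB_X}\mu_X(y-E)\,d\sigma(y)=o(t^{n-1}).$$
\end{claim}

Indeed, put $A_t=(\partial C\cap2tB_X)-E$. The measure $\sigma(\partial C\cap(v+E))$
is bounded independently of $v$. By Fubini's Theorem, the integral is at most a
constant times
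$$\mu_X(A_t)=t^{n-1}\mu_X(A_t/t).$$
The set $A_t$ does not meet $K_C$, because $E+K_C\subset\inte C$. Together with
Lemma~\ref{Lasym} and compactness, this shows that for every $\delta>0$ and every
large $t$,
$$A_t/t\subset\{v\in3B_X:0<\dist(v,K_C)<\delta\}.$$
The sets on the right have finite measure and decrease to the empty set as
$\delta\to0$. This proves the Claim, and the same statement holds for $D$.

Take $w_t$ as in Lemma~\ref{Lasym}, $0<\e<1/2$, and compact sets $E\subset\inte C$
and $E'\subset\inte D$. For large $t$, the ball of $\partial C$ with centre $w_t$ and
radius $\e t$ lies in $2tB_X$, its image lies in $2tB_Y$, and its measure is at least
a constant times $(\e t)^{n-1}$. By Claim~\ref{Cmass}, for large $t$ this ball
contains a point $y$ with
$$\mu_X(y-E)+\mu_Y(\tau(y)-E')<\e.$$
Letting $\e\to0$ while $E$ and $E'$ exhaust the interiors, we obtain
$y_j\in\partial C$ such that $\|y_j\|\to\infty$, $y_j/\|y_j\|\to e$ and
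\begin{equation}\label{small}
\mu_X(y_j-E)\to0,\qquad\mu_Y(\tau(y_j)-E')\to0
\end{equation}
for all compact $E\subset\inte C$ and $E'\subset\inte D$.

After passing to a subsequence, the limits
$$
b(p)=\lim_j(\|y_j-p\|-\|y_j\|),\qquad
b'(q)=\lim_j(\|\tau(y_j)-q\|-\|\tau(y_j)\|)
$$
exist locally uniformly on $X$ and $Y$. They are convex and $1$-Lipschitz, they
vanish at $0$, and $b'\circ\tau=b$ on $\partial C$. By (\ref{small}), the Laplacian
of $b$ vanishes on $\inte C$. A positive semidefinite Hessian with zero trace is
zero, so $b=-\xi$ on $C$ for some $\xi\in X^*$ with $\|\xi\|\le1$. Likewise,
$b'=-\eta$ on $D$ for some $\eta\in Y^*$. So, $\xi$ is preserved.

Finally, $e\in C$ and, for large $j$,
$$\|y_j-e\|\le\|y_j\|-1+\big\|y_j/\|y_j\|-e\big\|.$$
This gives $b(e)\le-1$, so $\xi$ norms $e$.
\end{proof}

\begin{remark}
This argument cannot work for thin bodies. In $Z\oplus_1\R$, consider the cylinder
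$C=B_Z\times\R$. Up to a constant, every limit of distance functions to remote points
of $\partial C$ has the form $(v,t)\mapsto\|x-v\|\pm t$ with $x\in S_Z$. None of these
is affine on $C$ when $Z$ is a Euclidean plane. The next result is the substitute.
\end{remark}

\begin{proposition}\label{Pder}
Let $C$ be thin and let $e\in K_C$ be a unit vector. There is a unit vector
$e'\in K_D$ such that
$$\rho_Y(e';\tau(x)-\tau(y))=\rho_X(e;x-y)\qquad\text{for all }x,y\in\partial C.$$
\end{proposition}

\begin{proof}
By Lemma~\ref{Lasym} and compactness, there are $w_j\in\partial C$ and
$t_j\to\infty$ such that $w_j/t_j\to e$ and $\tau(w_j)/t_j$ converges to some unit
vector $e'\in K_D$. As $D$ is thin, the situation is now symmetric, and it suffices
to prove the inequality $\ge$.

Fix $x,y\in\partial C$ and put $v=x-y$. Since $K_C$ is nowhere dense, we can choose
$$u_m=e+v/m+o(1/m),\qquad u_m\notin K_C.$$
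Let $\xi_m$ norm $u_m$. We have $\xi_m(e)\le1$ and
$\xi_m(u_m)=\|u_m\|\ge1+\rho_X(e;v)/m-o(1/m)$, so
\begin{equation}\label{liminf}
\liminf_m\xi_m(v)\ge\rho_X(e;v).
\end{equation}
Let $\e>0$ and take $p\in\inte C$ with $\|p-x\|<\e$. The ray from $p$ with direction
$u_m$ leaves $C$ at a point $z_m=p+\lambda_mu_m\in\partial C$. The ray from $p$ with
direction $e$ stays in $\inte C$, so $\lambda_m\to\infty$.

For large $m$, let $\eta_m$ norm $\tau(z_m)-\tau(y)$, and let $\eta$ be a cluster
point of $(\eta_m)_m$. For every $w\in\partial C$,
\begin{equation}\label{lower}
\begin{aligned}
\eta_m(\tau(w)-\tau(y))&\ge\|z_m-y\|-\|z_m-w\|\\
&\ge\lambda_m\|u_m\|+\xi_m(p-y)-\|z_m-w\|.
\end{aligned}
\end{equation}
We use this twice. For $w=x$ we have $\|z_m-x\|\le\lambda_m\|u_m\|+\e$, so
(\ref{liminf}) and (\ref{lower}) give
$$\eta(\tau(x)-\tau(y))\ge\rho_X(e;v)-2\e.$$
For $w=w_j$ and $\lambda_m\ge t_j$ we have
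$$\|z_m-w_j\|\le(\lambda_m-t_j)\|u_m\|+\|p+t_ju_m-w_j\|.$$
Keeping $j$ fixed and letting $m\to\infty$ in (\ref{lower}), we get
$$\eta(\tau(w_j)-\tau(y))\ge t_j-\|p-y\|-\|p+t_je-w_j\|.$$
Dividing by $t_j$ and letting $j\to\infty$, we see that $\eta$ norms $e'$. Therefore
$$\rho_Y(e';\tau(x)-\tau(y))\ge\eta(\tau(x)-\tau(y))\ge\rho_X(e;v)-2\e,$$
and $\e$ was arbitrary.
\end{proof}

To turn this identity into a preserved functional, we will need to solve a Cauchy
equation.

\begin{lemma}\label{LCauchy}
Let $A$ be a subset of a normed space $Z$ that is either a convex set with nonempty
interior or the boundary of a thin convex body. Let $\psi:Z\to\R$ be Lipschitz and
positively homogeneous. If $\psi(a-b)=\psi(a)-\psi(b)$ for all $a,b\in A$, then
$\psi$ is linear.
\end{lemma}

\begin{proof}
In the first case, take $a\in\inte A$. Using the points $a$, $a+w$ and $a+v+w$, we
get $\psi(v+w)=\psi(v)+\psi(w)$ for small $v,w$. Homogeneity does the rest.

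In the second case, write $A=\partial B$. Take $a\in A$ at which $B$ has a unique
supporting hyperplane $a+H$, and let $H^+$ be the open half-space bounded by $H$ that
contains $\inte B-a$. If $u\in H^+\setminus K_B$, then the ray from $a$ with
direction $u$ enters $\inte B$ and leaves $B$ at some point $b=a+\lambda u\in A$,
with $\lambda>0$. Thus $\psi(-u)=-\psi(u)$. The vectors $\pm u$ of this kind form a
set of full measure, so $\psi$ is odd.

Given $h\in H$, there are $a_t\in A$ with $a_t=a-th+o(t)$ as $t\to0$. The identity
$\psi(b-a_t)=\psi(b-a)+\psi(a-a_t)$ gives
$$\psi(\lambda u+th)=\psi(\lambda u)+t\psi(h)+o(t).$$
So, the derivative of $\psi$ in the direction $h$ equals $\psi(h)$ almost everywhere.
As $\psi$ is Lipschitz, $\psi(v+h)=\psi(v)+\psi(h)$ for all $v\in Z$ and $h\in H$.
Since $\psi$ is odd and $H$ has codimension one, $\psi$ is linear.
\end{proof}

Now we glue the sections.

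\begin{proposition}\label{Pglue}
If $C$ is not a half-space and $W\cap K_C=\{0\}$, then $\tau$ is the restriction of a
linear isomorphism $X\to Y$.
\end{proposition}

\begin{proof}
Note that $\partial C$ spans $X$. If $W=\{0\}$, then every functional is preserved,
so there is a linear map $S:Y\to X$ with $S(\tau(x))=x$ on $\partial C$. It is onto,
hence bijective, and we are done. So, suppose that $k=\dim W\ge1$.

Consider the vector space of all the pairs $(\xi,\eta)$ with $\eta\circ\tau=\xi$ on
$\partial C$, and let $W'\subset Y$ be the intersection of the kernels of these
$\eta$. For $x\in\partial C$, the map $\tau$ sends $\partial C\cap(x+W)$ onto
$\partial D\cap(\tau(x)+W')$.

The sections of $C$ parallel to $W$ are compact. When $x+W$ meets $\inte C$, the set
$\partial C\cap(x+W)$ is homeomorphic to the sphere $S^{k-1}$, so its image is not an
affine subspace. Hence $D$ is not a half-space, and $\partial D$ spans $Y$. In each of
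our pairs, therefore, either functional determines the other. Taking a basis of the
space of pairs as the first $m=n-k$ coordinates, we may write
$$X=\R^m\times W,\qquad Y=\R^m\times W',$$
in such a way that $\tau$ preserves the first component. If $m=0$, then
Proposition~\ref{PNT} applies directly, so suppose that $m\ge1$.

Let $C_a\subset W$ and $D_a\subset W'$ be the sections over $a\in\R^m$, and let $U$ be
the projection of $\inte C$ on $\R^m$. This is an open convex set. It is contained in
the projection of $\partial C$, hence in that of $D$, and hence in that of $\inte D$.
So, for $a\in U$, the map $\tau$ gives an isometry from $\partial C_a$ onto
$\partial D_a$, where the boundaries are taken in $W$ and $W'$. As $\partial D_a$ is
homeomorphic to $S^{k-1}$, the section $D_a$ is compact. By Proposition~\ref{PNT},
there are onto linear isometries $T_a:W\to W'$ and vectors $s_a\in W'$ such that
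\begin{equation}\label{form}
\tau(a,w)=(a,T_aw+s_a)\qquad(a\in U,\ w\in\partial C_a).
\end{equation}

\begin{claim}\label{Clip}
$T_a$ and $s_a$ are locally Lipschitz functions of $a\in U$.
\end{claim}

Fix $a_0\in U$ and $c\in\inte C_{a_0}$. For $u\in W\setminus\{0\}$, the function
$r_u(a)=\max\{r:c+ru\in C_a\}$ is finite and concave near $a_0$, so it is Lipschitz
there. Choose $u_0,\ldots,u_k$ such that the points $c+r_{u_i}(a)u_i$ are affinely
independent at $a=a_0$. These points and their images under $w\mapsto T_aw+s_a$ are
Lipschitz functions of $a$ near $a_0$. Cramer's rule now proves the Claim.

\begin{claim}\label{Cconst}
$T_a$ does not depend on $a\in U$, and $s_a$ is an affine function of $a$.
\end{claim}

By Rademacher's Theorem, both functions are differentiable at almost every $a\in U$.
Fix such a point and $h\in\R^m$, and denote by $\dot T,\dot s$ the derivatives in the
direction $h$. Let $u$ be a unit vector of $W$ normed by only one functional
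$u^*\in W^*$. Consider any segment $[y,x]$ through the interior of $C_a$, with
$x,y\in\partial C_a$ and $x-y=\lambda u$, $\lambda>0$. As in Claim~\ref{Clip}, for small
$t>0$ there is $x_t=y+\lambda_tu\in\partial C_{a+th}$ with $\lambda_t=\lambda+O(t)$.
By (\ref{form}),
\begin{align*}
(a+th,x_t)-(a,y)&=\lambda_t(0,u)+t(h,0),\\
\tau(a+th,x_t)-\tau(a,y)&=\lambda_t(0,T_au)+t(h,\dot Tx+\dot s)+o(t).
\end{align*}
These two vectors have the same norm. Subtract $\lambda_t$ from both norms, divide by
$t$ and let $t\to0^+$. Every functional that norms $(0,T_au)$ agrees with
$u^*T_a^{-1}$ on $W'$, so we obtain
\begin{equation}\label{key}
u^*T_a^{-1}(\dot Tx+\dot s)=\rho_X((0,u);(h,0))-\rho_Y((0,T_au);(h,0)).
\end{equation}
The right-hand side does not depend on the segment. Thus, the functional
$\ell=u^*T_a^{-1}\dot T$ takes the same value at the endpoint $x$ of all these
segments. Moreover, differentiating $\|T_{a+th}u\|=1$ gives $\ell(u)=0$. So, $\ell$
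is constant on $\inte C_a$, which means that $\ell=0$.

The vectors $u$ under consideration are dense in $S_W$, so the functionals $u^*$
separate the points of $W$. Hence $\dot T=0$. By Claim~\ref{Clip}, $T_a$ equals some
fixed $T$ on $U$. Now the right-hand side of (\ref{key}) does not depend on $a$
either, so the derivative of $s_a$ is constant almost everywhere. This proves
Claim~\ref{Cconst}.

We have found an affine bijection $\Phi(a,w)=(a,Tw+s_a)$ from $X$ onto $Y$ that
agrees with $\tau$ over $U$. It remains to consider $(a,w)\in\partial C$ with
$a\notin U$. In this case $\{a\}\times C_a\subset\partial C$.

Suppose first that $w$ is not interior to $C_a$ in $W$. There are arbitrarily small
$v\in W$ with $(a,w+v)\notin C$. If $p\in\inte C$ is close enough to $(a,w)$, then
$p+(0,v)\notin C$, so the segment $[p,p+(0,v)]$ meets $\partial C$ over $U$. By
continuity, $\tau(a,w)=\Phi(a,w)$.

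If $w$ is interior to $C_a$, write $\tau(a,w)=\Phi(a,w')$. By the previous case,
$\|w'-y\|=\|w-y\|$ for every $y\in\partial C_a$. If we had $w'\neq w$, then we could
choose $y\in\partial C_a$ with $w\in[w',y]$, and this would give
$\|w'-y\|>\|w-y\|$.

Thus $\tau=\Phi$ on $\partial C$, and $\Phi$ is linear because $\tau(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tthin}]
We prove the first assertion by induction on $n$. If $n=1$, then $C$ and $D$ are
segments and there is nothing to do. Let $n\ge2$. By Lemma~\ref{Lthin}, both bodies
are thin.

Suppose that $e\in K_C$ is a unit vector. We are going to find a preserved functional
that does not vanish at $e$. Take $e'$ as in Proposition~\ref{Pder} and put
$s=\rho_X(e;\cdot)$ and $s'=\rho_Y(e';\cdot)$. The formulas
$$|v|=s(v)+s(-v),\qquad|v|'=s'(v)+s'(-v)$$
define seminorms on $X$ and $Y$. Their kernels $X_0$ and $Y_0$ contain $e$ and $e'$,
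respectively. Endow $X/X_0$ and $Y/Y_0$ with the induced norms, and let $\pi,\pi'$ be
the quotient maps. By Proposition~\ref{Pder}, $|\tau(x)-\tau(y)|'=|x-y|$ on
$\partial C$. So, $\tau$ induces an isometry $\bar\tau$ from the closure $A$ of
$\pi(\partial C)$ onto the closure $A'$ of $\pi'(\partial D)$.

There are two possibilities for $A$, and the same two for $A'$:
\begin{itemize}
\item If $X_0\subset K_C$, then $C=C+X_0$ and $A$ is the boundary of the thin convex
body $\pi(C)$.
\item Otherwise, no translate of $X_0$ lies in $C$, so $p+X_0$ meets $\partial C$ for
every $p\in C$. Then $A$ is the closure of $\pi(C)$, a closed convex set with
nonempty interior.
\end{itemize}

The sets $A$ and $A'$ are of the same kind. Indeed, suppose that one of them is the
boundary of a thin body and the other one is convex with nonempty interior. The
latter is then a manifold without boundary, so it is a whole normed space $Z$. But $Z$
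is isometric to the boundary of a half-space of $Z\oplus_\infty\R$, and half-spaces
are wide. This contradicts Lemma~\ref{Lthin}.

Since $\dim X/X_0<n$, the induction hypothesis or Proposition~\ref{PMan} shows that
$\bar\tau$ is the restriction of a linear map $R:X/X_0\to Y/Y_0$. Let $\xi$ norm $e$
and let $\eta$ norm $e'$. The sublinear function $s-\xi$ is nonnegative and vanishes
on $X_0$, so it is a function on $X/X_0$. Likewise, $s'-\eta$ is a function on
$Y/Y_0$. Put
$$\psi=(s-\xi)-(s'-\eta)\circ R.$$
With this notation, Proposition~\ref{Pder} says that
$$\eta(\tau(x)-\tau(y))-\xi(x-y)=\psi(\pi x-\pi y)\qquad(x,y\in\partial C).$$
Taking $y=0$, we get $\eta\circ\tau=\xi+\psi\circ\pi$ on $\partial C$. It follows that
$\psi(a-b)=\psi(a)-\psi(b)$ for all $a,b\in A$, and Lemma~\ref{LCauchy} shows that
$\psi$ is linear. Thus, $\xi+\psi\circ\pi$ is a preserved functional, and its value at
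$e$ is $1$.

We have proved that $W\cap K_C=\{0\}$. By Proposition~\ref{Pglue}, $\tau$ extends to a
linear isomorphism. It preserves the norm of every chord, and hence of every vector
outside the nowhere dense set $K_C\cup-K_C$. So, it is an isometry.

For the second assertion, take $z\in\inte K_C$ and $\zeta\in X^*$ with $\zeta(z)=1$.
By Remark~\ref{Rbasic}, there is $L>0$ such that $|\zeta(v)|\le L\dist(v,\R z)$ for
every chord $v$. For the new norm
$$v\mapsto\max\{\dist(v,\R z),|\zeta(v)|/L\},$$
every chord is Birkhoff orthogonal to $z$, so condition (3) of Theorem~\ref{Tmain}
fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
$(1)\Rightarrow(2)$. Suppose that $\partial C$ is isometric to a normed space $Z$,
necessarily of dimension $n-1\ge1$. The maps $v\mapsto(v,0)$ and $v\mapsto(v,\|v\|)$
are isometries from $Z$ onto the boundaries of two convex bodies of
$Z\oplus_\infty\R$. Only one of these boundaries is a hyperplane, so they cannot both
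be images of $\partial C$ under affine bijections.

$(2)\Rightarrow(3)$. The boundary of a half-space is isometric to a subspace of $X$.
If every chord is Birkhoff orthogonal to some $z\neq0$, then $\partial C$ is isometric
to $X/\R z$ by Lemma~\ref{LBir}.

$(3)\Rightarrow(1)$. If $C$ is thin, we apply the first part of Theorem~\ref{Tthin}.
So, let $C$ be wide, and suppose that there is a nonzero $z\in W\cap K_C$. By
Proposition~\ref{Pwide}, every nonzero $e\in\partial K_C$ is normed by a functional
that vanishes at $z$. Hence $e\perp_Bz$ for every $e\in\partial K_C$. In particular
$z\notin\partial K_C$, so $z\in\inte K_C$. By Lemma~\ref{LBir}, every chord is Birkhoff
orthogonal to $z$, contrary to (3). Thus $W\cap K_C=\{0\}$, and
Proposition~\ref{Pglue} ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cnorms}]
Suppose that $C$ is not a half-space and that all its chords are Birkhoff orthogonal
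to some $z\neq0$. The cone $K_C$ is not a half-space either, so it has two distinct
supporting hyperplanes $H_1,H_2$. They miss $\pm\inte K_C$, and Lemma~\ref{LBir} gives
$H_i\perp_Bz$.

Conversely, suppose that $H_1\neq H_2$ and $H_i\perp_Bz$. Write $H_i=\ker\nu_i$ with
$\nu_i(z)=1$. The wedge $C=\{\nu_1\ge0,\ \nu_2\ge0\}$ is its own recession cone and
fulfils condition (b) of Lemma~\ref{LBir}. So, it fails condition (3).

If $X$ is strictly convex, each line parallel to $z$ has only one point of minimal
norm, so such $H_1,H_2$ do not exist. Let $Y$ be strictly convex too, and let
$\tau:\partial C\to\partial D$ be an onto isometry. If $C$ or $D$ is not a half-space,
then Theorem~\ref{Tmain} applies to $\tau$ or to $\tau^{-1}$. If both are half-spaces,
then $\tau$ is affine by the Mazur--Ulam Theorem.
\end{proof}

\begin{remark}\label{Rrest}
The classification is now complete. If $C$ fails the conditions of
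Theorem~\ref{Tmain}, then so does $D$, by (2). Each boundary is then a hyperplane, or
projects isometrically onto the quotient of the space by a line. By the Mazur--Ulam
Theorem, the onto isometries $\partial C\to\partial D$ are exactly the affine
isometries between these hyperplanes or quotients, lifted to the boundaries.
\end{remark}

\begin{remark}
For wide bodies, ``affine'' cannot be improved to ``extends to an isometry''. Let $X$
be the Euclidean plane and $C=\{(\alpha,\beta):\beta\ge|\alpha|\}$. Every chord of $C$
lies in the region $|\beta|\le|\alpha|$. Let $B_Y$ be the convex hull of the two arcs
of $S_X$ in that region. Both norms give the same distance on $\partial C$, but $Y$ is
not strictly convex.
\end{remark}

\begin{remark}\label{Rinf}
One part of the argument survives in every dimension: {\em let $X$ and $Y$ be uniformly
smooth and strictly convex Banach spaces, and let $C$ and $D$ be wide convex bodies
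that are not half-spaces. Then $\tau$ extends to an affine homeomorphism.}

Indeed, the first half of Lemma~\ref{Lasym} holds with the same proof. Given a unit
vector $e\in\partial K_C$ and the corresponding $w_t$, let $\xi_t$ norm $w_t$ and let
$\eta_t$ norm $\tau(w_t)$. Uniform smoothness gives $\eta_t(\tau(x))-\xi_t(x)\to0$ for
every $x\in\partial C$. Taking weak$^*$ cluster points, we see that a preserved
functional norms $e$.

Suppose that $z\in W$ is nonzero. Then $\partial K_C\perp_Bz$, so
$\pm z\notin\partial K_C$. By strict convexity, each line parallel to $z$ meets
$\partial K_C\cup-\partial K_C$ at most once. Applied to a line through $\inte K_C$,
this shows that $z$ or $-z$ lies in $\inte K_C$. Every line parallel to $z$ then meets
both $\partial K_C$ and $-\partial K_C$, so these two sets coincide. This forces $K_C$,
and hence $C$, to be a half-space.

Thus $W=\{0\}$, and $\tau^{-1}$ extends to a linear map on
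$\operatorname{span}\partial D=Y$. This map has closed graph, because its composition
with each preserved functional is continuous. The same argument for $\tau$ gives its
inverse.
\end{remark}

\begin{question}
Are conditions (1) and (2) of Theorem~\ref{Tmain} equivalent for unbounded convex
bodies when $X$ and $Y$ are arbitrary Banach spaces? Our proof uses finite dimension
in the averaging of Proposition~\ref{Pwide}, in the gluing of Proposition~\ref{Pglue}
and in the induction that proves Theorem~\ref{Tthin}.
\end{question}

\end{document}
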